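\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\LL}{\mathbf L}

\title{Askey--Wilson signed measures and open ASEP without orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Weso\l owski and Yang expressed the generating function of the stationary open asymmetric simple exclusion process (ASEP) as an integral against a multi-dimensional Askey--Wilson signed measure. We give a short proof of their theorem under the same hypotheses. The only special function identity that we import is the value of the Askey--Wilson integral. The key observation is that the signed transition kernels preserve a family of products of linear factors, and that a two-term recurrence for these products is the matrix product ansatz.
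\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}
Much of what is known about the stationary open ASEP comes from the matrix product ansatz of B.~Derrida, M.~Evans, V.~Hakim and V.~Pasquier \cite{DEHP}. M.~Uchiyama, T.~Sasamoto and M.~Wadati \cite{USW} realized the ansatz by tridiagonal matrices related to the Askey--Wilson polynomials. From these matrices, \cite{BW17} derived a formula for the generating function in the fan region, in terms of the Markov processes of \cite{BW10}. Y.~Wang, J.~Weso\l owski and Z.~Yang \cite{WWY} carried the formula over to the shock region, where the transition kernels are signed, and used it to obtain density profiles and fluctuations. Later applications include the open KPZ fixed point \cite{WY} and the open KPZ equation \cite{HW}.

These later works quote the formula from \cite{WWY}, and we know of no other proof of it. (The two-layer description used in \cite{SY} is a different formula and requires Liggett's condition on the rates.) The proof in \cite{WWY} rests on the theory of Askey--Wilson polynomials. It takes their orthogonality on a contour and extends it to degenerate parameters. It derives a projection formula from the ${}_4\phi_3$ connection coefficients. It then uses the three-term recurrence and the matrices of \cite{USW}, with the ansatz relations quoted from \cite{BW17} and the non-vanishing of the normalization quoted from \cite{MS}.

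In this paper we prove the theorem without these ingredients. We use only that the Askey--Wilson weight has mass one when its parameters lie in the unit disc.

\subsection{Backgrounds}
A configuration of open ASEP is a vector $\tau\in\{0,1\}^n$, with $\tau_i=1$ if site $i$ holds a particle. On each bond, $10$ turns into $01$ at rate $1$ and $01$ turns into $10$ at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$, and site $n$ is filled at rate $\delta$ and emptied at rate $\beta$. We take $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $0\le q<1$. The chain is then irreducible, and $\mu_n$ denotes its stationary measure.

Let $A\ge B$ be the roots of $\beta\kappa^2-(1-q-\beta+\delta)\kappa-\delta$, and let $C\ge D$ be the roots of $\alpha\kappa^2-(1-q-\alpha+\gamma)\kappa-\gamma$. Then
\begin{equation}\label{eq:rates}
\beta(1+A)(1+B)=\alpha(1+C)(1+D)=1-q,\qquad \delta=-AB\beta,\qquad \gamma=-CD\alpha,
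\end{equation}
and the conditions on the rates become
\begin{equation}\label{eq:range}
A,C\ge0,\qquad -1<B,D\le0,\qquad 0\le q<1.
\end{equation}
The fan region is $AC<1$ and the shock region is $AC>1$. Our argument does not distinguish them.

We write $\NN=\{0,1,\dots\}$, $Q=\{q^l:l\in\mathbb Z\}$ and $Q^-=\{q^{-l}:l\in\NN\}$. When $q=0$, both sets are $\{1\}$ and $q^0=1$. For $k\in\NN\cup\{\infty\}$ we put $(v)_k=\prod_{0\le j<k}(1-vq^j)$ and $(v_1,\dots,v_m)_k=(v_1)_k\cdots(v_m)_k$. Finally, $\chi(z)=(z+z^{-1})/2$.

\subsection{Main results}
We prove the following statement, which is \cite[Theorem 1.1]{WWY}. The measures $\pi_{t_1,\dots,t_n}$ are those of \cite{WWY}, and they are constructed in Section \ref{sec:multi}.

\begin{theorem}\label{thm:main}
Let \eqref{eq:range} hold and let $ABCD\notin Q^-$. For each $n$ there is a polynomial $\Pi_n$, with coefficients determined by $A,B,C,D,q$, such that $\Pi_n(1,\dots,1)\ne0$ and
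\begin{equation}\label{eq:gen}
\mathbb E_{\mu_n}\Big[\prod_{i=1}^nt_i^{\tau_i}\Big]=\frac{\Pi_n(t_1,\dots,t_n)}{\Pi_n(1,\dots,1)},\qquad t_1,\dots,t_n>0.
\end{equation}
Moreover, there are $\varepsilon>0$ and an open interval $I\supset(1-\varepsilon,1)$ with the following property. For all $n$ and all $t_1\le\dots\le t_n$ in $I$, the signed measure $\pi_{t_1,\dots,t_n}$ is finite, has compact support and total mass $1$, and
\begin{equation}\label{eq:main}
\Pi_n(t_1,\dots,t_n)=\int_{\RR^n}\prod_{i=1}^n\big(1+t_i+2\sqrt{t_i}\,x_i\big)\,\pi_{t_1,\dots,t_n}(dx_1,\dots,dx_n).
\end{equation}
If $\min(A,C)<1$ or $A/C\notin Q$, one can take $I$ to contain $1$.
\end{theorem}

\begin{remark}
The proof compares two families of products,
\begin{equation}\label{eq:bases}
\phi_k(x;t)=\prod_{j=0}^{k-1}\frac{1-2Aq^j\sqrt t\,x+A^2q^{2j}t}{1-ABq^jt},
\qquad
\psi_k(u)=\prod_{j=0}^{k-1}(1-Aq^ju).
\end{equation}
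Multiplying the Askey--Wilson weight by $\phi_k$ only shifts one parameter, so $\phi_k$ can be integrated explicitly against both the marginals and the kernels. The linear map $\psi_k\mapsto\phi_k(\cdot\,;t)$ then turns a matrix product into the integral \eqref{eq:main}.
\end{remark}

\begin{remark}
Several of our tools are known. The parameter shift goes back to \cite{AW}. It is a standard way to compute Askey--Wilson moments, and through them the ASEP partition function; see \cite{CSSW,GZ}. Operators of the form \eqref{eq:xy} appear in \cite[Section 3]{TVZ}, in connection with big $q$-Jacobi polynomials. Finite bidiagonal solutions of the ansatz, akin to \eqref{eq:bidiag}, appear in \cite{MS,JM}. A recursively defined functional replaces the boundary vectors in \cite{BS}. Continuation in the boundary parameters is also a familiar device; see \cite{BSW} for $q=0$. What we have not found in the literature is the use of the $\phi_k$ as martingale polynomials for the kernels, and the resulting derivation of the multi-point formula (Lemma \ref{lem:T}).
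\end{remark}

\begin{remark}
The limit theorems in \cite[Sections 4 and 5]{WWY} are applications of Theorem \ref{thm:main}, and we do not revisit them.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:measures} defines the signed measures and proves the one integration formula that we need. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from it.

\section{Askey--Wilson signed measures}\label{sec:measures}

\subsection{One-dimensional signed measures}
We begin with the definitions from \cite[Section 2.2]{WWY}.

\begin{definition}
Let $\Omega$ consist of the quadruples $(a,b,c,d)$ with the following properties:
\begin{enumerate}
\item[($\Omega$1)] $a,b\in\RR$, either $c,d\in\RR$ or $d=\bar c$, and $ab<1$, $cd<1$;
\item[($\Omega$2)] $abcd\notin Q^-$;
\item[($\Omega$3)] if two of the four entries have modulus at least $1$, their ratio is not in $Q$.
\end{enumerate}
The letters $\e,\f$ will range over the four entries. By ($\Omega$1), an entry of modulus at least $1$ is real. Define the weight
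\begin{equation}\label{eq:w}
w(z)=w(z;a,b,c,d)=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{(abcd)_\infty}\,
\frac{(z^2,z^{-2})_\infty}{\prod_\e(\e z,\e/z)_\infty},
\end{equation}
and, for the indices $j\in\NN$ with $|aq^j|\ge1$, the masses
\begin{equation}\label{eq:p}
p_0^a=\frac{(a^{-2},bc,bd,cd)_\infty}{(b/a,c/a,d/a,abcd)_\infty},\qquad
p_j^a=\frac{p_0^a\,q^j(1-a^2q^{2j})(a^2,ab,ac,ad)_j}{(q)_j(1-a^2)a^j\prod_{l=1}^j(b-q^la)(c-q^la)(d-q^la)}\quad(j\ge1).
\end{equation}
Exchanging $a$ and $\e$ gives $p_j^\e$. The signed measure $\nu=\nu(\cdot\,;a,b,c,d)$ is defined by
\begin{equation}\label{eq:nu}
\int g\,d\nu=\frac1{2\pi}\int_0^\pi g(\cos\theta)\,w(e^{i\theta})\,d\theta
+\sum_{(\e,j):\,|\e q^j|\ge1}p_j^\e\,g\big(\chi(\e q^j)\big).
\end{equation}
\end{definition}

By ($\Omega$2) and ($\Omega$3), no denominator in \eqref{eq:p} vanishes. Note that $p_j^\e=0$ if $\e q^j=\pm1$. Also, $w$ has no pole on the unit circle. Indeed, its denominator vanishes there only at points $z=\e q^j=\pm1$, and by ($\Omega$3) each sign arises from at most one pair $(\e,j)$. The resulting double zero is cancelled by $(1-z^2)(1-z^{-2})$. Thus $\nu$ is a finite signed measure with compact support.

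\subsection{An integration formula}
Our input from special functions is the Askey--Wilson integral.

\begin{theorem}[{\cite[Theorem 2.1]{AW}, \cite[Section 6.1]{GR}}]\label{thm:AW}
If $0\le q<1$ and $|a|,|b|,|c|,|d|<1$, then $\frac1{2\pi}\int_0^\pi w(e^{i\theta})\,d\theta=1$.
\end{theorem}

Let $h_k(x;a)=\prod_{j=0}^{k-1}(1-2aq^jx+a^2q^{2j})$, so that $h_k(\chi(z);a)=(az,a/z)_k$.

\begin{lemma}\label{lem:moment}
For $(a,b,c,d)\in\Omega$ and $k\in\NN$,
\begin{equation}\label{eq:moment}
\int h_k(x;a)\,\nu(dx;a,b,c,d)=\frac{(ab,ac,ad)_k}{(abcd)_k}.
\end{equation}
In particular, $\nu$ has total mass $1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: small parameters.}
Directly from \eqref{eq:w},
\[
(az,a/z)_k\,w(z;a,b,c,d)=\frac{(ab,ac,ad)_k}{(abcd)_k}\,w(z;aq^k,b,c,d).
\]
If all entries lie in the open unit disc, there are no atoms, and Theorem \ref{thm:AW} gives \eqref{eq:moment}.

In general, scale all four entries by $\lambda\in(0,1]$, which preserves ($\Omega$1) and ($\Omega$3). Delete the symbol $(\lambda^4abcd)_\infty$ from the denominators in \eqref{eq:w} and \eqref{eq:p}, so that ($\Omega$2) is not needed. Call the resulting weight $w_\lambda$, the resulting mass formulas $p_j^\e(\lambda)$, and the resulting left side of \eqref{eq:moment} $S(\lambda)$. We have just seen that
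\[
S(\lambda)=(\lambda^2ab,\lambda^2ac,\lambda^2ad)_k\,(\lambda^4abcd\,q^k)_\infty
\]
for small $\lambda$, and we want this at $\lambda=1$. The right side is entire. So it suffices to show that $S$ agrees with a holomorphic function near each point of $(0,1]$.

\smallskip
\textbf{Step 2: the masses are residues.}
Let $|\e q^j|\ge1$ and $\zeta=\lambda\e q^j$. Exclude the finitely many $\lambda\in(0,1]$ for which $\lambda^2\e\f\in Q^-$ for some entry $\f$, possibly $\e$ itself. Then, by ($\Omega$3), exactly one factor in the denominator of $w_\lambda$ vanishes at $\zeta$. We claim that
\begin{equation}\label{eq:res}
\operatorname*{Res}_{z=\zeta}\frac{w_\lambda(z)}z=p_j^\e(\lambda)=-\operatorname*{Res}_{z=1/\zeta}\frac{w_\lambda(z)}z .
\end{equation}
The two residues are opposite because $w_\lambda(1/z)=w_\lambda(z)$. To compute the first, take $\e=a$ and suppress $\lambda$. For $j=0$, setting $z=a$ in $(1-a/z)w(z)$ gives $p_0^a$. For $j\ge1$ we have $q>0$, and \eqref{eq:w} gives
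\[
\frac{w(qz)}{w(z)}=q\,\frac{1-q^2z^2}{1-z^2}\prod_\f\frac{1-\f z}{\f-qz}.
\]
At $z=aq^{j-1}$ this is the factor that turns $p_{j-1}^a$ into $p_j^a$ in \eqref{eq:p}. So \eqref{eq:res} follows by induction.

\smallskip
\textbf{Step 3: analyticity.}
Fix $\lambda_0\in(0,1]$. Call a pair $(\e,j)$ \emph{outer} if $|\lambda_0\e q^j|>1$ and \emph{critical} if $|\lambda_0\e q^j|=1$. Choose $r>1$ so that only critical pairs have $|\lambda_0\e q^j|\in[1/r,r]$. Put $G(z)=(\lambda az,\lambda a/z)_k$. We claim that for $\lambda\in(0,1]$ close to $\lambda_0$,
\begin{equation}\label{eq:S}
S(\lambda)=\frac1{4\pi i}\oint_{|z|=r}G(z)w_\lambda(z)\frac{dz}z
+\sum_{\text{outer}}p_j^\e(\lambda)G(\lambda\e q^j)
+\frac12\sum_{\text{critical}}p_j^\e(\lambda)G(\lambda\e q^j).
\end{equation}
The continuous part of $S(\lambda)$ is the same contour integral taken over $|z|=1$, and the outer pairs contribute their atoms. If $\lambda=\lambda_0$, there are no poles in $1\le|z|\le r$ and the critical masses vanish, so \eqref{eq:S} holds. If $\lambda\ne\lambda_0$, move the contour from $|z|=1$ to $|z|=r$ and use \eqref{eq:res}. Only critical pairs give poles between the circles. For such a pair write $\zeta=\lambda\e q^j$ and $m=p_j^\e(\lambda)G(\zeta)$.
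\begin{itemize}
\item If $|\zeta|>1$, the pole at $\zeta$ contributes $-m/2$ and the atom contributes $m$.
\item If $|\zeta|<1$, the pole at $1/\zeta$ contributes $m/2$ and there is no atom.
\end{itemize}
Either way the total is $m/2$, which proves \eqref{eq:S}. Every term on its right side is holomorphic near $\lambda_0$, since no denominator vanishes at $\lambda_0$.
\end{proof}

\subsection{Multi-dimensional signed measures}\label{sec:multi}
From now on the hypotheses of Theorem \ref{thm:main} are in force. Call a set $I\subset(0,\infty)$ \emph{admissible} if, for all $s,t\in I$:
\begin{enumerate}
\item[(I1)] $|B|\sqrt t<1$ and $|D|/\sqrt t<1$;
\item[(I2)] $s/t>q$;
\item[(I3)] $At/C\notin Q$ whenever $A\sqrt t\ge1$ and $C/\sqrt t\ge1$.
\end{enumerate}
Conditions (I1) and (I2) hold on a small neighbourhood of $1$. If $\min(A,C)<1$, then (I3) is vacuous near $1$. Otherwise (I3) excludes at most the discrete subset $(C/A)Q$ of $(0,\infty)$. Hence $(1-\varepsilon,1)$ is admissible for small $\varepsilon$, and so is $(1-\varepsilon,1+\varepsilon)$ if $\min(A,C)<1$ or $A/C\notin Q$. We will prove \eqref{eq:main} on every admissible set. This includes the interval chosen in \cite[Section 2.4]{WWY}.

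\begin{definition}
Let $I$ be admissible. For $t\in I$, let $U_t$ be the union of $[-1,1]$ and the finitely many points $\chi(z)$ with $z\ge1$ of the form $Aq^j\sqrt t$ or $Cq^j/\sqrt t$, $j\in\NN$. For $t\in I$ set
\[
\pi_t=\nu\big(\cdot\,;A\sqrt t,\,B\sqrt t,\,C/\sqrt t,\,D/\sqrt t\big).
\]
For $s<t$ in $I$ and $x=\chi(z)\in U_s$ set
\[
P_{s,t}(x,\cdot)=\nu\big(\cdot\,;A\sqrt t,\,B\sqrt t,\,\sqrt{s/t}\,z,\,\sqrt{s/t}\,z^{-1}\big),
\]
and let $P_{s,s}(x,\cdot)$ be the unit mass at $x$. For $t_1\le\dots\le t_n$ in $I$ set
\begin{equation}\label{eq:multi}
\pi_{t_1,\dots,t_n}(dx_1,\dots,dx_n)=\pi_{t_1}(dx_1)P_{t_1,t_2}(x_1,dx_2)\cdots P_{t_{n-1},t_n}(x_{n-1},dx_n).
\end{equation}
\end{definition}

The next proposition shows that this definition makes sense. Its three cases are as in \cite[Section 2.4]{WWY}.

\begin{proposition}\label{prop:kernel}
Both quadruples above belong to $\Omega$, and $\pi_t$ and $P_{s,t}(x,\cdot)$ are supported on $U_t$. Formula \eqref{eq:multi} defines a finite signed measure of total mass $1$ on $U_{t_1}\times\dots\times U_{t_n}$.
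\end{proposition}

\begin{proof}
For $\pi_t$ we have $ab,cd\le0$ and $abcd=ABCD$, and the remaining claims follow from (I1) and (I3).

For $P_{s,t}(x,\cdot)$ with $s<t$, choose $z$ with $|z|\ge1$. Then $ab\le0$, $cd=s/t<1$, $abcd=ABs\le0$ and $|b|,|d|<1$. The atoms coming from $a$ lie in $U_t$. It remains to check ($\Omega$3) for the entries $a,c$, and to locate the atoms coming from $c$.
\begin{itemize}
\item Case 1: $|z|=1$. Then $d=\bar c$ and $|c|<1$, so there is nothing to check.
\item Case 2: $z=Cq^j/\sqrt s$. Then $c=Cq^j/\sqrt t$, so (I3) gives ($\Omega$3), and the atoms lie in $U_t$.
\item Case 3: $z=Aq^j\sqrt s$. Then $c/a=q^js/t\notin Q$ by (I2). Every mass $p_l^c$ contains the factor $(ad)_\infty=(q^{-j})_\infty=0$.
\end{itemize}
In Case 1, the denominators involving $c$ or $d$ stay away from zero. So the masses, and the weight on the unit circle, are uniformly bounded and continuous in $x\in[-1,1]$. As $U_s\setminus[-1,1]$ is finite, $P_{s,t}$ is a measurable kernel from $U_s$ to $U_t$ with uniformly bounded total variation. Hence \eqref{eq:multi} is a finite signed measure. Its total mass is $1$ by Lemma \ref{lem:moment}.
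\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first define $\Pi_n$ and prove \eqref{eq:gen}. We then prove \eqref{eq:main} when $Aq>0$, and obtain the remaining cases by continuity.

\subsection{The matrix product ansatz on polynomials}
Define two operators on $\RR[u]$ by
\begin{equation}\label{eq:xy}
(\y g)(u)=u\,g(u),\qquad (\x g)(u)=\frac{g(u)-(1-Au)(1-Bu)\,g(qu)}u .
\end{equation}
Writing $V$ for the constant polynomial $1$, we read off
\[
\x\y-q\y\x=1-q,\qquad (\x+AB\y)V=(A+B)V.
\]
Put $\LL=\y+CD\x-(C+D)$. Then
\begin{equation}\label{eq:L}
\LL u^k=(1-ABCDq^k)\,u^{k+1}+\text{terms of lower degree}.
\end{equation}
Since $ABCD\notin Q^-$, there is a unique linear functional $W$ on $\RR[u]$ with $W(V)=1$ and $W\LL=0$. Let $\D=1+\x$ and $\E=1+\y$. By \eqref{eq:rates}, the relations above become
\begin{equation}\label{eq:DEHP}
\D\E-q\E\D=(1-q)(\D+\E),\qquad
(\beta\D-\delta\E)V=(1-q)V,\qquad
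W(\alpha\E-\gamma\D)=(1-q)W.
\end{equation}
We define
\[
\Pi_n(t_1,\dots,t_n)=W\big((\E+t_1\D)\cdots(\E+t_n\D)V\big).
\]
By \eqref{eq:L}, its coefficients are rational functions of $A,B,C,D,q$ whose denominators are products of the factors $1-ABCDq^k$, $k<n$. In particular they are continuous in the parameters.

\begin{proposition}\label{prop:ansatz}
We have $\Pi_n(1,\dots,1)\ne0$, and \eqref{eq:gen} holds.
\end{proposition}

\begin{proof}
Stationarity is the telescoping argument of \cite{DEHP}. Let $f_n(\tau)$ be the coefficient of $\prod_it_i^{\tau_i}$ in $\Pi_n$, with $f_0=W(V)=1$. Fix $\tau$ and put
\[
R_i=(1-q)(2\tau_i-1)\,f_{n-1}(\tau_1,\dots,\tau_{i-1},\tau_{i+1},\dots,\tau_n).
\]
Under the weights $f_n$, the net flows into $\tau$ at the left boundary, across the bond $(i,i+1)$ and at the right boundary are, by \eqref{eq:DEHP},
\begin{align*}
(2\tau_1-1)\big[\alpha f_n(0,\dots)-\gamma f_n(1,\dots)\big]&=R_1,\\
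(\tau_{i+1}-\tau_i)\big[f_n(\dots,1,0,\dots)-qf_n(\dots,0,1,\dots)\big]&=R_{i+1}-R_i,\\
(1-2\tau_n)\big[\beta f_n(\dots,1)-\delta f_n(\dots,0)\big]&=-R_n,
\end{align*}
where the dots stand for the other entries of $\tau$. These flows sum to zero. By irreducibility, $f_n=\Pi_n(1,\dots,1)\,\mu_n$.

If $\Pi_n(1,\dots,1)$ were zero, then $f_n\equiv0$. The first identity would then give $f_{n-1}\equiv0$, and eventually $f_0=0$, a contradiction.
\end{proof}

\subsection{The integral formula when $Aq>0$}
Let $A,q>0$ and let $I$ be admissible. The polynomials $\psi_k$ in \eqref{eq:bases} form a basis of $\RR[u]$. So for $t\in I$ we may define a linear map
\[
T_t:\RR[u]\to\RR[x],\qquad T_t\psi_k=\phi_k(\cdot\,;t)=\frac{h_k(\cdot\,;A\sqrt t)}{(ABt)_k}.
\]
Here $(ABt)_k\ge1$ because $AB\le0$. Note that $T_tV=1$.

\begin{lemma}\label{lem:T}
For $g\in\RR[u]$ and $s\le t$ in $I$,
\begin{align}
(1+t+2\sqrt t\,x)\,(T_tg)(x)&=\big(T_t(\E+t\D)g\big)(x),\qquad x\in\RR,\label{eq:T1}\\
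\int(T_tg)(y)\,P_{s,t}(x,dy)&=(T_sg)(x),\qquad x\in U_s,\label{eq:T2}\\
\int(T_tg)(x)\,\pi_t(dx)&=W(g).\label{eq:T3}
\end{align}
\end{lemma}

\begin{proof}
It suffices to take $g=\psi_k$. Write $a_k=Aq^k$. From
\[
\psi_{k+1}(u)=(1-a_ku)\psi_k(u)=(1-Au)\psi_k(qu)
\]
we get $a_k\y\psi_k=\psi_k-\psi_{k+1}$ and $\x\psi_k=a_k\psi_k+B\psi_{k+1}$. Hence, for every real $t$,
\begin{equation}\label{eq:bidiag}
a_k(\y+t\x)\psi_k=(1+a_k^2t)\,\psi_k-(1-a_kBt)\,\psi_{k+1}.
\end{equation}
The definition of $\phi_{k+1}$ is the same recurrence:
\[
a_k\cdot2\sqrt t\,x\,\phi_k=(1+a_k^2t)\,\phi_k-(1-a_kBt)\,\phi_{k+1}.
\]
Since $\E+t\D=1+t+\y+t\x$, this proves \eqref{eq:T1}.

Equation \eqref{eq:T2} is trivial for $s=t$. For $s<t$ and $x=\chi(z)$, Lemma \ref{lem:moment} gives
\[
\int\phi_k(y;t)\,P_{s,t}(x,dy)=\frac{(ABt,\,A\sqrt s\,z,\,A\sqrt s/z)_k}{(ABt)_k\,(ABs)_k}=\phi_k(x;s).
\]

Lemma \ref{lem:moment} also gives $\int\phi_k(x;t)\,\pi_t(dx)=(AC,AD)_k/(ABCD)_k$. On the other hand, apply $W$ to \eqref{eq:bidiag} with $t=CD$. Since $W\LL=0$, we obtain
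\[
(1-ABCDq^k)\,W(\psi_{k+1})=(1-ACq^k)(1-ADq^k)\,W(\psi_k).
\]
So $W(\psi_k)=(AC,AD)_k/(ABCD)_k$ as well, which is \eqref{eq:T3}.
\end{proof}

Now let $t_1\le\dots\le t_n$ lie in $I$. Put $g_{n+1}=V$ and $g_i=(\E+t_i\D)g_{i+1}$. We integrate out $x_n,\dots,x_1$ in \eqref{eq:main}, in this order, starting from $T_{t_n}g_{n+1}=1$. By \eqref{eq:T1}, multiplication by $1+t_i+2\sqrt{t_i}\,x_i$ turns $T_{t_i}g_{i+1}$ into $T_{t_i}g_i$. For $i\ge2$, integration against $P_{t_{i-1},t_i}$ turns this into $T_{t_{i-1}}g_i$, by \eqref{eq:T2}. The last integral is, by \eqref{eq:T3},
\[
\int T_{t_1}g_1\,d\pi_{t_1}=W(g_1)=\Pi_n(t_1,\dots,t_n).
\]
This proves \eqref{eq:main} when $Aq>0$.

\subsection{Extension to $Aq=0$}
Fix $t_1\le\dots\le t_n$ in an admissible set. Replace whichever of $A,q$ vanish by a small $\eta>0$, and keep the other parameters. For small $\eta$ we still have $ABCD\notin Q^-$, and the finite set $\{t_1,\dots,t_n\}$ is still admissible. So \eqref{eq:main} holds for the perturbed parameters. Its left side is continuous at $\eta=0$, as noted before Proposition \ref{prop:ansatz}.

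On the right side, the sets $U_{t_i}$ do not change for small $\eta$. In $\pi_{t_1}$, and in $P_{t_{i-1},t_i}(x,\cdot)$ for $t_{i-1}<t_i$, the entries $b,c,d$ do not change and are bounded uniformly in $x$. No new atoms appear. The formulas \eqref{eq:w} and \eqref{eq:p} are affected as follows.
\begin{itemize}
\item If $q$ is perturbed, only masses with $j=0$ occur. Each symbol $(v)_\infty$, previously $1-v$, gains the factor $\prod_{l\ge1}(1-v\eta^l)=1+O(\eta)$.
\item If $A$ is perturbed, then $a=O(\eta)$ produces no atoms. Each symbol containing $a$ changes from $1$ to $1+O(\eta)$. Each factor $a-q^l\e$, in which $|q^l\e|\ge1$, is multiplied by $1+O(\eta)$.
\end{itemize}
Thus the weight on the unit circle and all masses are multiplied by $1+O(\eta)$, uniformly in $x$. The perturbed measure \eqref{eq:multi} therefore has density $1+O(\eta)$ with respect to $\pi_{t_1,\dots,t_n}$, which is finite and compactly supported. Letting $\eta\downarrow0$ gives \eqref{eq:main}.

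Together with Propositions \ref{prop:kernel} and \ref{prop:ansatz} and the intervals found in Section \ref{sec:multi}, this proves Theorem \ref{thm:main}. \qed

\end{document}
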